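\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Hidden Weakness Leads Rational Legislators to Equal Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theory awards the proposer at least half of the prize in majoritarian bargaining, yet experimental subjects move toward equal division as the game lengthens. We show that selfish Bayesian legislators with a common prior can do the same. We add to the Baron--Ferejohn game an arbitrarily small preference over coalition partners, about which information is unequal. If partners cannot tell whether they are weak and the preference is persistent, the unique anonymous equilibrium outcome approaches equal division within a minimal winning coalition. If instead the proposer cannot tell who is weak, her share can fall to order $n^{-1/2}$ in the unique equilibrium outcome of an $n$-member legislature. This order is optimal when legislators know their own continuation values, and her payoff then vanishes only if acceptance thresholds become uniformly distributed.
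\end{abstract}

\section{Introduction}

The theory of legislative bargaining predicts a large reward for making the first offer. In the model of Baron and Ferejohn (1989), the proposer buys the cheapest majority and keeps the rest, which is at least half of the prize however large the legislature. Field and laboratory studies find a much smaller advantage. Agranov, Ali, Bernheim, and Palfrey (2025), henceforth AABP, identify a new reason for the gap. As they lengthen a three-person game from one round to three, their subjects lose track of who is weak, and offers move toward equal division within the coalition. Because subjects readily exploit one another in simple games, AABP conclude that the motive is strategic, and they call for a formal theory. This paper provides one.

The obstacle to such a theory is a matter of accounting. If three legislators have correct expectations, their continuation values average one third, and it is hard to see why anyone would pay one half for a vote. AABP take a first step by studying a single offer. They assume that the proposer regards acceptance thresholds as uniformly distributed and expects a payoff $d$ after a rejection, and they show that she offers $(1-d)/2$ to one partner. This is an equal split when $d=0$. At the correct value $d=1/3$, it is exactly the Baron--Ferejohn offer. The question is whether egalitarianism can arise when thresholds and expectations are both determined in equilibrium.

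An example shows how it can. Ann, Ben, and Cal divide a dollar by majority rule. Each round's proposer is drawn at random, and everyone gets zero if the last offer fails. The last proposer keeps the dollar. With two rounds left, either vote costs $1/3$, so the proposer does not care whom she buys. With three rounds left, the usual calculation again prices each vote at $1/3$. But this figure is an average. A legislator who would be chosen as a partner in the next round has a continuation value of
\[
\frac13\cdot\frac23+\frac23\cdot\frac13=\frac49,
\]
and a legislator who would be passed over has less. Who is weak therefore depends on how future proposers break a tie.

Now suppose that proposers have a very slight preference over partners, that it tends to carry over from one proposer to the next, and that only the current proposer knows it. Ann favors Ben, so she knows that Ben is strong and Cal is weak. She cannot profit from this knowledge. Ben and Cal do not know their positions and respond to a given offer in the same way, so she may as well approach her favorite. Being approached is then evidence of strength, and whoever is approached demands nearly $4/9$. This higher price feeds into the preceding round, where a vote costs nearly $13/27$. As the preference becomes perfectly persistent, the proposer's shares in games with one, two, three, and four rounds tend to $1$, $2/3$, $5/9$, and $14/27$. The sequence converges to $1/2$.

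AABP distinguish two abilities that complexity erodes: the \emph{self-awareness} of potential partners, and the \emph{exploitative ability} of proposers. Our main finding is that the loss of either one can remove the proposer's advantage. We establish three results for legislatures of any size.

First, we study partners who lack self-awareness, as in the example. For every majority or supermajority rule short of unanimity, and however slight the preference over partners, there is a unique outcome among equilibria in which votes do not depend on legislators' names. As the horizon and the persistence of the preference grow, this outcome converges to equal division within a minimal winning coalition (Theorem~\ref{thm:unaware}).

Second, we reverse the information. Each legislator has a private signal about his own prospects, and the proposer cannot tell who is weak. If these signals are suitably dispersed, she insures herself by paying every partner as though he were strong, and the overpayment compounds from round to round. Here uniqueness needs no symmetry or stationarity restriction. Under simple majority rule, her share can fall from more than one half to order $n^{-1/2}$ (Theorem~\ref{thm:uninformed}). With 101 legislators, it converges to about 8 percent. If she is also averse to ambiguity about the signals, the limit is exactly equal division for every $n$ (Proposition~\ref{prop:cautious}).

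Third, we determine the limits of this second mechanism under simple majority rule. Whenever legislators know their own continuation values, the proposer secures a payoff of order at least $n^{-1/2}$, whatever the horizon or recognition process. Moreover, her payoff vanishes only if the acceptance thresholds become uniformly distributed (Theorem~\ref{thm:floor}). In large legislatures, uniform beliefs of the kind that AABP assume are thus a necessary feature of the explanation.

Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} sets out the model, Section~\ref{sec:results} presents the results, and Section~\ref{sec:conclusion} concludes. The Appendix contains all proofs.

\section{Related Literature}\label{sec:lit}

This paper is connected to three lines of research: the theory of proposer power, bargaining under incomplete information, and competition in distributive promises.

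Stationary payoffs in the Baron--Ferejohn model are unique (Eraslan, 2002; Eraslan and McLennan, 2013; see Evdokimov, 2026, for recent extensions). The advantage that the model gives the proposer is much larger than the one observed in coalition governments (Warwick and Druckman, 2006) or in experiments (Fr\'echette, Kagel, and Morelli, 2005). Theories that remove it typically change the rules, for example by letting the rejector propose next (Chatterjee et al., 1993) or by having legislators post demands (Morelli, 1999). We keep the rules fixed. Apart from AABP, the closest papers are Norman (2002) and Ali, Bernheim, and Fan (2019). Norman shows that history-dependent tie-breaking supports a wide range of outcomes in finite-horizon games. We also exploit the importance of ties, but we break them with payoffs and obtain a unique outcome. Ali, Bernheim, and Fan show that public information about future proposers can give the current proposer everything. We show that private information about future partners can do the opposite.

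Work on majoritarian bargaining with incomplete information has mostly concerned three legislators and private information about patience, ideology, outside options, or obstinacy (Tsai and Yang, 2010; Chen and Eraslan, 2014; Ma, 2023; Piazolo and Vanberg, 2024). In our model, the private information concerns a payoff perturbation that may be arbitrarily small. The perturbation is in the spirit of Harsanyi (1973), but because it persists or is partly foreseen, it overturns the standard equilibrium instead of purifying it. Optimism can also raise the price of votes (Yildiz, 2003; Ali, 2006), but our legislators share a prior. The idea that dispersed private valuations can limit a price setter's rent appears in Roesler and Szentes (2017). To our knowledge, no earlier result obtains equal division under the Baron--Ferejohn rules from a vanishing perturbation with a common prior.

Finally, the uniform distribution in our third result is the equilibrium strategy of the General Lotto game (Bell and Cover, 1980; Myerson, 1993; Hart, 2008). We borrow Myerson's device of independent random offers, and Lemma~\ref{lem:lotto} is a version of the known uniqueness property of that game. What is new is the application to continuation values and the matching bounds on the proposer's payoff.

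\section{Theoretical Framework}\label{sec:model}

Section~\ref{sec:game} describes the game. Section~\ref{sec:price} introduces a sequence of prices that appears in all of our equilibrium characterizations.

\subsection{The Bargaining Game}\label{sec:game}

A legislature with $n\ge3$ members divides one dollar in at most $T$ rounds. Passage requires $q$ votes, where $n/2<q<n$. In each round, a proposer is drawn uniformly at random, independently of everything that has happened before. She offers a division $x$ and is counted in its favor. The other $n-1$ legislators, whom we call \emph{responders}, observe the offer and vote simultaneously. The offer passes, ending the game, if at least $k\equiv q-1$ of them vote for it. If no offer passes, everyone receives zero. Legislators are selfish and risk neutral, and they do not discount. We write
\[
\alpha\equiv\frac{k}{n-1}\in\left[\tfrac12,1\right)
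\]
for the fraction of responders that the proposer needs. \emph{Simple majority rule} is the case $n=2k+1$, or $\alpha=1/2$.

We make one change to payoffs. Each proposer has a set $K$ of $k$ \emph{favorites} among the responders, which she observes before making her offer. If the offer passes, she incurs a cost $\epsilon>0$ for each favorite who voted against it. For instance, some colleagues may be slightly more useful than others in implementing a bill. None of our equilibrium outcomes depends on the size of $\epsilon$, and at $\epsilon=0$ the favorites are irrelevant to payoffs.

An \emph{equilibrium} is a perfect Bayesian equilibrium in which a responder votes for an offer if and only if his share is at least the payoff he expects if it fails. We call that payoff his \emph{threshold}. In each setting below, learning how the others voted would not change a responder's threshold. The requirement therefore amounts to voting as if pivotal and resolving indifference in favor of the offer.

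\subsection{The Price of a Vote}\label{sec:price}

Suppose first that $\epsilon=0$ and continuation values are commonly known. They sum to at most one, so the $k$ cheapest responders cost at most $\alpha$ in total. Under simple majority rule, the proposer gets at least one half, regardless of $n$ and $T$. To do worse, she must pay her partners more than the average responder is worth.

Let $s$ denote the number of rounds left, including the current one. Suppose that a proposer with $s$ rounds left pays $w_s$ to each favorite and keeps $R_s\equiv1-kw_s$. One round earlier, consider a legislator who believes that, if he is not the next proposer, he will be her favorite with probability $\theta$. His threshold is
\begin{equation}\label{eq:threshold}
c_s(\theta)\equiv\frac{R_s}{n}+\frac{n-1}{n}\,\theta w_s .
\end{equation}
If proposers always pay the threshold of a legislator with belief $\rho\in[\alpha,1]$, then $w_1=0$ and $w_{s+1}=c_s(\rho)$. The solution is
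\begin{equation}\label{eq:price}
w_s=w^*\left(1-a^{s-1}\right),\qquad w^*=\frac{1}{q+(n-1)(1-\rho)},\qquad a=\frac{(n-1)\rho-k}{n}\in\left[0,\tfrac12\right).
\end{equation}
We say that an equilibrium has the \emph{$\rho$-outcome} if, in every round and after every history, the proposer almost surely offers $w_s$ to each favorite and nothing to the other responders, and every favorite votes for the offer.

When $\rho=\alpha$, a vote costs $1/n$ in every round but the last, which is the Baron--Ferejohn prediction. When $\rho>\alpha$, the price rises strictly with each additional round. In all cases, the first proposer's share $R_T$ is within $2^{1-T}$ of $R^*\equiv1-kw^*$, and
\begin{equation}\label{eq:ratio}
\frac{R^*}{w^*}=1+(n-1)(1-\rho).
\end{equation}
At $\rho=1$, the limit gives $1/q$ to each member of a minimal winning coalition. The task is to explain why a rational proposer would pay a price based on a belief close to one, when the average belief is only $\alpha$.

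\section{Results}\label{sec:results}

We consider partners who lack self-awareness in Section~\ref{sec:unaware}, and proposers who cannot identify weak partners in Section~\ref{sec:uninformed}. Section~\ref{sec:floor} establishes the limits of the second mechanism.

\subsection{What If Partners Cannot Tell That They Are Weak?}\label{sec:unaware}

In the setting with \emph{unaware partners}, the first proposer's favorites are drawn uniformly at random. Each later proposer's favorites are a fresh uniform draw with probability $\gamma\in(0,1]$. Otherwise she inherits her predecessor's favorites, and if she was one of them, her place goes to a legislator drawn uniformly from outside the inherited set. Only the proposer observes $K$ before the vote. If the offer fails, $K$ is disclosed, so each round begins with a common prior that has full support. Responders have the same information and hold a common belief after any offer.

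An equilibrium is \emph{anonymous} if, at every history, permuting the responders' shares permutes their votes in the same way. Every symmetric equilibrium with history-independent strategies has this property. The restriction has real content here, because it prevents votes from depending on names or on who was favored earlier, and we do not claim uniqueness without it. It places no restriction on offers.

\begin{theorem}\label{thm:unaware}
Suppose that partners are unaware. For all $n$, $q$, $T$, $\epsilon>0$, and $\gamma\in(0,1]$, an anonymous equilibrium exists, and every anonymous equilibrium has the $\rho$-outcome with $\rho=1-\gamma(1-\alpha)$. The first proposer's share is therefore within $2^{1-T}$ of
\[
\frac{1+\gamma(n-q)}{q+\gamma(n-q)}.
\]
As $T\to\infty$ and $\gamma\to0$, the outcome converges to equal division within a minimal winning coalition.
\end{theorem}

The proof has three steps. First, the proposer can always secure passage by paying her favorites the threshold of a known favorite, since no belief justifies asking for more. Second, anonymity allows her to rearrange any successful offer at no cost, so her supporters always include her favorites. Third, the supporters understand this. They may not know which of them are favorites, but their posterior probabilities sum to $k$, and so together they demand the full price of $k$ favorites. Enlarging the coalition only adds to the bill.

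The proposer knows exactly who is weak, but a weak responder who received a low offer would suspect that he was strong and refuse it. She can fail to exploit even better information. Suppose she privately learns which responder will succeed her, should she not succeed herself. If this information were public, the argument of Ali, Bernheim, and Fan (2019) would give her the whole dollar in the unperturbed game. When it is private, the equilibrium of Theorem~\ref{thm:unaware} survives unchanged, as we verify after the proof.

\subsection{What If the Proposer Cannot Tell Who Is Weak?}\label{sec:uninformed}

In the setting with an \emph{uninformed proposer}, favorites do not persist. Each round has its own ranking of the $n$ legislators, and the proposer's favorites are the $k$ highest ranked among the others. After an offer is made and before the vote, Nature selects a lottery over the next round's rankings, independently of the past. Let $\theta_j$ be the probability under this lottery that legislator $j$ will be a favorite, given that he is not the next proposer. Each responder privately learns his own $\theta_j$.

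A single ranking gives $\theta_j=1$ to the top $k$ legislators, $\theta_j=\alpha$ to the next, and $\theta_j=0$ to the rest. These vectors are the extreme points of
\[
\Theta\equiv\Big\{\theta\in[0,1]^n:\ \sum\nolimits_j\theta_j=n\alpha\Big\}.
\]
Every distribution on $\Theta$ can therefore arise, and we take the distribution of $\theta$ as the primitive. Beliefs are correct by construction, and they average exactly $\alpha$.

\begin{assumption}\label{ass:diffuse}
There are numbers $\rho\in(\alpha,1)$ and $\kappa\in(0,1)$ such that:
\begin{enumerate}
\item[(i)] for each $j$, $\theta_j\le\rho$, and $\Pr(\theta_j>\rho-u)\ge\min\left\{1,\frac{(n-1)u}{n(1-\kappa)}\right\}$ for all $u>0$;
\item[(ii)] for $i\ne j$ and all $y,y'$, the indicators of $\{\theta_i\le y\}$ and $\{\theta_j\le y'\}$ have nonpositive covariance.
\end{enumerate}
\end{assumption}

Part (i) says that beliefs are at least as concentrated near their maximum as a uniform distribution of a given width. Part (ii) reflects the fact that legislators compete for a fixed number of places. The leading example is the \emph{uniform ladder}, in which $\theta$ is a uniformly random permutation of $n$ equally spaced numbers running from $2\alpha-\rho$ to $\rho$. It satisfies Assumption~\ref{ass:diffuse} with $\kappa=1-2(\rho-\alpha)$ (Lemma~\ref{lem:ladder}).

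\begin{theorem}\label{thm:uninformed}
Suppose that the proposer is uninformed, Assumption~\ref{ass:diffuse} holds, and
\begin{equation}\label{eq:condition}
4\kappa(n-1)(1-\rho)\ge1 .
\end{equation}
For all $T$ and $\epsilon>0$, an equilibrium exists, and every equilibrium has the $\rho$-outcome.
\end{theorem}

The proposer is risk neutral and knows that most responders would accept less than she pays. She could shade her offers and recruit spare partners to cover the rejections. However, each spare partner must be paid a positive amount before there is any chance that he accepts, while shading without enough spares puts her entire rent at risk. The proof shows that, under \eqref{eq:condition}, no combination of the two is profitable.

Condition \eqref{eq:condition} allows $\rho$ to approach one as the legislature grows. Substituting into \eqref{eq:price} and \eqref{eq:ratio} gives the following.

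\begin{corollary}\label{cor:ladder}
Under simple majority rule, take the uniform ladder with $\rho=1-1/(4\sqrt k)$. In every equilibrium, the first proposer's share is within $2^{1-T}$ of
\[
\frac{2+\sqrt k}{2k+2+\sqrt k}<\frac1{\sqrt k},
\]
and the remainder is divided equally among $k$ partners. When $\alpha>1/2$, take the uniform ladder with $\rho=1-1/[4(2\alpha-1)(n-1)]$, provided that this exceeds $\alpha$. As $T\to\infty$, the ratio of the proposer's share to a partner's converges to $1+1/[4(2\alpha-1)]$.
\end{corollary}

Under simple majority rule, the limiting share is 60 percent with three legislators, about 8 percent with 101, and less than 4 percent with 435. The total variation distance from an equal split within the coalition vanishes as $n$ grows. When the proposer needs two thirds of the responders, she receives $7/4$ of a partner's share in a large legislature. In the Baron--Ferejohn model, that ratio is roughly $n/3$.

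A proposer who finds the game complex may not know the distribution of $\theta$ either. We call her \emph{cautious} if she evaluates an offer by its lowest payoff over all $\theta\in\Theta$. This departure from the Bayesian model removes the need for Assumption~\ref{ass:diffuse} and for a large legislature.

\begin{proposition}\label{prop:cautious}
Suppose that proposers are uninformed and cautious. For all $n$, $q$, $T$, and $\epsilon>0$, an equilibrium exists, and every equilibrium has the $\rho$-outcome with $\rho=1$. As $T\to\infty$, the outcome converges to equal division within a minimal winning coalition.
\end{proposition}

\subsection{Why Thresholds Must Be Uniform}\label{sec:floor}

Corollary~\ref{cor:ladder} raises two questions. Could another information structure push a Bayesian proposer's share below order $n^{-1/2}$? And is there anything special about the uniform distribution? We answer both without reference to a particular protocol.

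Assume simple majority rule. Let $\tau=(\tau_1,\dots,\tau_{2k})$ be a random vector of thresholds for the responders, with any joint distribution such that $\tau_j\ge0$ and $\sum_j\tau_j\le1$. Define
\[
\Pi(\tau)\equiv\sup_{x\ge0,\ \sum_jx_j\le1}\Big(1-\sum\nolimits_jx_j\Big)\Pr\big(x_j\ge\tau_j\text{ for at least $k$ responders}\big).
\]
Consider any game of dividing a dollar in which each responder knows his own continuation value, and these values do not depend on the rejected offer or the votes cast. Whatever its horizon, recognition process, or nonnegative default payoffs, the proposer obtains at least $\Pi(\tau)$. In the equilibrium of Theorem~\ref{thm:uninformed}, $\Pi(\tau)$ equals her share. The setting of Theorem~\ref{thm:unaware} is outside this class, because there the offer changes the thresholds.

Let $F$ be the empirical distribution function of $k\tau_1,\dots,k\tau_{2k}$, and let $D(\tau)\equiv\sup_{y\in[0,1]}|F(y)-y|$ be its distance from the uniform distribution.

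\begin{theorem}\label{thm:floor}
\begin{enumerate}
\item[(a)] There is a constant $c>0$ such that $\Pi(\tau)\ge c/\sqrt k$ for all sufficiently large $k$ and all $\tau$.
\item[(b)] Consider a sequence of threshold vectors with $k\to\infty$. If $\Pi(\tau)\to0$, then $D(\tau)\to0$ in probability. If the thresholds are exchangeable, the converse also holds.
\end{enumerate}
\end{theorem}

Part (a) and Corollary~\ref{cor:ladder} together show that the smallest attainable proposer payoff is of exact order $n^{-1/2}$. For the lower bound, the proposer makes independent uniform offers to the responders. With probability bounded away from zero, chance delivers a majority while leaving order $n^{-1/2}$ of the dollar unspent.

Part (b) supplies a foundation for uniform beliefs. Any other distribution leaves some range of prices in which votes are a bargain, and the proposer can exploit it without knowing whose votes they are. When thresholds are uniform on $[0,1/k]$, every offer with shares in that range attracts $k$ votes per dollar on average. An equal split within a minimal winning coalition and an equal split among everyone then attract about the same support. Although this is a statement about large legislatures, it suggests a reason why the two kinds of offer coexist in AABP's data.

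\section{Conclusion}\label{sec:conclusion}

We have shown that equal division in legislative bargaining does not require a taste for fairness, mistaken expectations, or a change in the rules. In the Baron--Ferejohn model, votes are cheap because each partner fears exclusion from the next coalition. That fear depends on how future proposers resolve their indifference, and so it is sensitive to arbitrarily small preferences and to who knows them. When either side cannot tell who is weak, the proposer may have to pay her partners as though they were safe from exclusion. Each additional round compounds this payment, which produces the movement toward equality that AABP document.

The analysis has limits. Our equilibrium characterizations assume equal recognition probabilities and zero default payoffs. They do not cover protocols in which responders know and use the identity of the next proposer, so they speak to AABP's predictable treatments only to the extent that subjects fail to use that information. Grand coalitions do not form in our equilibria. Extending the theory to weighted voting, where it could bear on the proportional division of cabinet posts, is a natural next step. The theory also suggests an experiment: with the number of rounds held fixed, making future coalition choices public should restore the proposer's advantage.

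\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Agranov, M., S. N. Ali, B. D. Bernheim, and T. R. Palfrey (2025). Strategic complexity promotes egalitarianism in legislative bargaining. arXiv:2507.15682.
\item Ali, S. N. (2006). Waiting to settle: Multilateral bargaining with subjective biases. \emph{Journal of Economic Theory} 130, 109--137.
\item Ali, S. N., B. D. Bernheim, and X. Fan (2019). Predictability and power in legislative bargaining. \emph{Review of Economic Studies} 86, 500--525.
\item Baron, D. P., and J. A. Ferejohn (1989). Bargaining in legislatures. \emph{American Political Science Review} 83, 1181--1206.
\item Bell, R. M., and T. M. Cover (1980). Competitive optimality of logarithmic investment. \emph{Mathematics of Operations Research} 5, 161--166.
\item Chatterjee, K., B. Dutta, D. Ray, and K. Sengupta (1993). A noncooperative theory of coalitional bargaining. \emph{Review of Economic Studies} 60, 463--477.
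\item Chen, Y., and H. Eraslan (2014). Rhetoric in legislative bargaining with asymmetric information. \emph{Theoretical Economics} 9, 483--513.
\item Eraslan, H. (2002). Uniqueness of stationary equilibrium payoffs in the Baron--Ferejohn model. \emph{Journal of Economic Theory} 103, 11--30.
\item Eraslan, H., and A. McLennan (2013). Uniqueness of stationary equilibrium payoffs in coalitional bargaining. \emph{Journal of Economic Theory} 148, 2195--2222.
\item Evdokimov, K. S. (2026). Multiplicity and uniqueness of stationary expected payoffs in coalitional bargaining. arXiv:2611.00542.
\item Fr\'echette, G., J. H. Kagel, and M. Morelli (2005). Nominal bargaining power, selection protocol, and discounting in legislative bargaining. \emph{Journal of Public Economics} 89, 1497--1517.
\item Harsanyi, J. C. (1973). Games with randomly disturbed payoffs. \emph{International Journal of Game Theory} 2, 1--23.
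\item Hart, S. (2008). Discrete Colonel Blotto and General Lotto games. \emph{International Journal of Game Theory} 36, 441--460.
\item Jogdeo, K., and S. M. Samuels (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Annals of Mathematical Statistics} 39, 1191--1195.
\item Ma, Z. (2023). Efficiency and surplus distribution in majoritarian reputational bargaining. \emph{Journal of Economic Theory} 210.
\item Morelli, M. (1999). Demand competition and policy compromise in legislative bargaining. \emph{American Political Science Review} 93, 809--820.
\item Myerson, R. B. (1993). Incentives to cultivate favored minorities under alternative electoral systems. \emph{American Political Science Review} 87, 856--869.
\item Norman, P. (2002). Legislative bargaining and coalition formation. \emph{Journal of Economic Theory} 102, 322--353.
\item Piazolo, D., and C. Vanberg (2024). Legislative bargaining with private information: A comparison of majority and unanimity rule. AWI Discussion Paper 753, Heidelberg University.
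\item Roesler, A.-K., and B. Szentes (2017). Buyer-optimal learning and monopoly pricing. \emph{American Economic Review} 107, 2072--2080.
\item Tsai, T.-S., and C. C. Yang (2010). On majoritarian bargaining with incomplete information. \emph{International Economic Review} 51, 959--979.
\item Warwick, P. V., and J. N. Druckman (2006). The portfolio allocation paradox. \emph{European Journal of Political Research} 45, 635--665.
\item Yildiz, M. (2003). Bargaining without a common prior: An immediate agreement theorem. \emph{Econometrica} 71, 793--811.
\end{list}}

\appendix
\section{Appendix: Proofs}

The proofs of Theorems~\ref{thm:unaware} and \ref{thm:uninformed} and Proposition~\ref{prop:cautious} proceed by induction on the number of rounds left. In the last round, every threshold is zero and every offer passes unanimously. The proposer's unique optimal offer keeps the whole dollar, as the $\rho$-outcome requires.

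For the inductive step, suppose that the $\rho$-outcome prevails after every history with $s$ rounds left, and consider a history with $s+1$ rounds left. Continuation values are then given by \eqref{eq:threshold}, whatever the current offer and votes. Write $U\equiv w_{s+1}=c_s(\rho)$. By \eqref{eq:price},
\begin{equation}\label{eq:order}
w_s\le U,\qquad 0<U<\frac1q<1-kU .
\end{equation}
For an offer $x$, let $B$ be the total share of the responders and $A$ the set of responders who vote for it. The \emph{safe offer} gives $U$ to each favorite and nothing to the other responders. In each setting, we show that the safe offer receives the support of all favorites and that equilibrium requires the proposer to make it.

\subsection{Proof of Theorem~\ref{thm:unaware}}

We begin with a lemma that identifies beliefs under which cheap offers fail.

\begin{lemma}\label{lem:beliefs}
Let $0\le L<U$, and suppose that responder $j$ has threshold $L+\mu_j(U-L)$. Given an offer $x$, define
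\[
z_j\equiv\min\Big\{1,\max\Big\{0,\frac{x_j-L}{U-L}\Big\}\Big\},\qquad Z\equiv\sum_jz_j,
\]
where the sum is over responders. Then $Z\le B/U$. If $Z<M\le n-1$, the vector
\begin{equation}\label{eq:mu}
\mu_j=z_j+\frac{M-Z}{n-1-Z}\,(1-z_j)
\end{equation}
lies in $[0,1]^{n-1}$, sums to $M$, and leads every responder with $x_j<U$ to reject.
\end{lemma}

\begin{proof}
If $z_j>0$, then $x_j\ge L+z_j(U-L)\ge z_jU$. Summing gives $Z\le B/U$. The fraction in \eqref{eq:mu} lies in $(0,1]$, which gives the range of $\mu$, and its sum is $M$ by construction. If $x_j<U$, then $z_j<1$, so $\mu_j>z_j$. Hence $j$'s threshold strictly exceeds $L+z_j(U-L)\ge x_j$.
\end{proof}

\noindent\underline{Step 1: Thresholds.} Given that he is not the next proposer, a current favorite remains a favorite with probability $1-\gamma+\gamma\alpha=\rho$. Any other legislator, including the current proposer, becomes a favorite with probability
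\[
\rho'=\gamma\alpha+(1-\gamma)\frac{\alpha}{n-k}\le\rho .
\]
Let $L\equiv c_s(\rho')$, so that $0<L\le U$. If the common posterior assigns probability $\mu_j$ to $j\in K$, responder $j$'s threshold is $L+\mu_j(U-L)$. The proposer's payoff from a failed offer is $L$.

\medskip\noindent\underline{Step 2: Uniqueness.} Fix an anonymous equilibrium. No threshold exceeds $U$, so the safe offer passes with the support of all favorites and yields $1-kU$. By \eqref{eq:order}, this exceeds $L$. Hence every optimal offer passes and has $B\le kU$.

Let $x$ be optimal for a proposer with favorites $K$. Because $|A|\ge k$, anonymity implies that some permutation of the responders' shares passes with the support of every member of $K$. The permuted offer leaves her the same share. Since $\epsilon>0$, optimality of $x$ requires $K\subseteq A$.

By Bayes' rule, after almost every equilibrium offer the posterior is concentrated on sets $K\subseteq A$. Therefore $\sum_{j\in A}\mu_j=k$. Each member of $A$ receives at least his threshold, so
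\[
kU\ \ge\ B\ \ge\ \sum_{j\in A}\big[L+\mu_j(U-L)\big]\ =\ kU+(|A|-k)L .
\]
As $L>0$, we obtain $|A|=k$. Thus $A=K$, each of its members has $\mu_j=1$ and receives exactly $U$, and the other responders receive nothing. The prior has full support, so the proposer almost surely makes the safe offer for every $K$.

\medskip\noindent\underline{Step 3: Existence.} Let the proposer make the safe offer. If $L=U$, votes do not depend on beliefs, and we take any beliefs consistent with Bayes' rule. If $L<U$, define $\mu$ after an offer $x$ by \eqref{eq:mu} with $M=k$ when $Z<k$, and by $\mu_j=kz_j/Z$ when $Z\ge k$. Every vector in $[0,1]^{n-1}$ that sums to $k$ is a convex combination of indicator vectors of $k$-element sets, so $\mu$ is the vector of marginals of a belief about $K$. After a safe offer, $\mu$ is the indicator vector of the recipients, as Bayes' rule requires. The induced votes are anonymous.

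If $B<kU$, fewer than $k$ responders receive $U$ or more. All the others reject, by Lemma~\ref{lem:beliefs} when $L<U$ and directly when $L=U$. The proposer then obtains $L<1-kU$. If $B\ge kU$, she obtains at most $\max\{1-B,L\}\le1-kU$. The safe offer is therefore optimal, which completes the induction. The formula for her share follows from \eqref{eq:price} and $(n-1)(1-\rho)=\gamma(n-q)$. \qed

\medskip
Finally, we verify the claim at the end of Section~\ref{sec:unaware}. Suppose that the proposer privately observes a uniformly drawn responder $J$, independent of $K$, and that the next proposer is herself with probability $1/n$ and $J$ otherwise. Keep the same strategies, and let responders continue to regard $J$ as uniform and independent of $K$ after every offer. These beliefs satisfy Bayes' rule and leave the thresholds unchanged. For every $J$, the proposer's payoff from failure is at most $c_s(1)=w_s+(1-qw_s)/n<1/q<1-kU$. Hence Step 3 still applies.

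\subsection{Proof of Theorem~\ref{thm:uninformed}}

Given the entire vector $\theta$, legislator $j$'s continuation value is $c_s(\theta_j)\le U$. It depends only on his own signal, so the votes of others are uninformative about it, and he accepts if and only if $x_j\ge c_s(\theta_j)$. The safe offer passes with the support of all favorites and yields $1-kU=U+S$, where $S\equiv1-qU>0$. We show that every other offer yields strictly less. This establishes both existence and uniqueness.

\medskip\noindent\underline{Step 1: The cost of a chance of acceptance.} Let $y_j$ be the probability that responder $j$ accepts. We claim that
\begin{equation}\label{eq:cost}
y_j>0\quad\Longrightarrow\quad x_j\ge\kappa U+(1-\kappa)Uy_j .
\end{equation}
This is immediate if $x_j\ge U$, so suppose that $x_j<U$. If $w_s=0$, every threshold equals $U$ and $y_j=0$. Otherwise, $j$ rejects exactly when $\theta_j>\rho-u$, where $u=n(U-x_j)/[(n-1)w_s]$. Assumption~\ref{ass:diffuse}(i) and $w_s\le U$ give
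\[
1-y_j\ge\min\Big\{1,\frac{U-x_j}{(1-\kappa)U}\Big\}.
\]
If $y_j>0$, the minimum is attained by its second term, and rearranging gives \eqref{eq:cost}.

\medskip\noindent\underline{Step 2: The size of the rent.} Because $\rho>\alpha$, we have $a>0$ and $U<w^*$. Hence $S>1-qw^*=(n-1)(1-\rho)w^*$, and \eqref{eq:condition} implies
\begin{equation}\label{eq:rent}
4\kappa S>w^*>U .
\end{equation}

\medskip\noindent\underline{Step 3: Comparing offers.} Let $P$ be the probability that the offer passes, and let $\Delta\equiv kU-B$ be the amount it saves relative to the safe offer. The proposer's continuation value never exceeds $U$, so her payoff is at most
\[
P(1-B)+(1-P)U=U+P(S+\Delta).
\]
Let $m$ be the number of responders with $y_j>0$, and define
\[
\lambda\equiv\sum_jy_j,\qquad g\equiv k-\lambda,\qquad v\equiv m-\lambda\ge0 .
\]
Summing \eqref{eq:cost} gives $B\ge\kappa Um+(1-\kappa)U\lambda$, or equivalently
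\begin{equation}\label{eq:saving}
\Delta\le U(g-\kappa v).
\end{equation}

Suppose first that $g>0$. By Assumption~\ref{ass:diffuse}(ii), the variance of $|A|$ is at most $\sum_jy_j(1-y_j)\le v$. The one-sided Chebyshev inequality gives
\[
P=\Pr(|A|-\lambda\ge g)\le\frac{v}{v+g^2}.
\]
By \eqref{eq:saving} and \eqref{eq:rent},
\[
v\Delta\le Uv(g-\kappa v)\le\frac{Ug^2}{4\kappa}<Sg^2 .
\]
Thus $v(S+\Delta)<S(v+g^2)$. It follows that $P(S+\Delta)<S$ when $S+\Delta>0$, and this inequality is trivial otherwise. The offer is strictly worse than the safe offer.

Suppose next that $g\le0$. Then $\Delta\le0$ by \eqref{eq:saving}, so $P(S+\Delta)\le S$. Equality requires $\Delta=0$, and hence $g=v=0$. In that case, exactly $k$ responders accept with probability one and the others never accept. By \eqref{eq:cost} and $B=kU$, those $k$ responders receive exactly $U$ and the others receive nothing. Unless they are the favorites, the proposer loses at least $\epsilon$. Hence the safe offer is the unique optimum. \qed

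\medskip
The next lemma verifies Assumption~\ref{ass:diffuse} for the example used in Corollary~\ref{cor:ladder}.

\begin{lemma}\label{lem:ladder}
A uniformly random permutation of any fixed list of numbers satisfies the covariance condition in Assumption~\ref{ass:diffuse}(ii). For $\rho\in(\alpha,1)$, the uniform ladder lies in $\Theta$ and satisfies Assumption~\ref{ass:diffuse} with $\kappa=1-2(\rho-\alpha)$.
\end{lemma}

\begin{proof}
Suppose that the list has $N$ entries, of which $r$ are at most $y$ and $r'\ge r$ are at most $y'$. Both events occur with probability $r(r'-1)/[N(N-1)]\le rr'/N^2$, which proves the first claim. The ladder has mean $\alpha$, and its lowest rung $2\alpha-\rho$ is positive. Its spacing is $h=(1-\kappa)/(n-1)$, so at least $\min\{n,u/h\}$ rungs exceed $\rho-u$. Dividing by $n$ gives Assumption~\ref{ass:diffuse}(i).
\end{proof}

For the first ladder in Corollary~\ref{cor:ladder}, $\kappa=2(1-\rho)$, and \eqref{eq:condition} holds with equality. For the second, $\kappa>2\alpha-1$, and \eqref{eq:condition} holds strictly. The corollary follows.

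\subsection{Proof of Proposition~\ref{prop:cautious}}

Here $\rho=1$. With $L\equiv c_s(0)>0$, responder $j$'s threshold is $L+\theta_j(U-L)$. The safe offer yields $1-kU$ for every $\theta$. An offer that fails for some $\theta$ has a worst-case payoff of at most $U<1-kU$. Hence an optimal offer passes for every $\theta\in\Theta$ and has $B\le kU$.

For such an offer, there is a $\theta\in\Theta$ at which every responder with $x_j<U$ rejects. This is trivial if $L=U$. Otherwise, note that $Z\le k<k+\alpha\le n-1$, apply Lemma~\ref{lem:beliefs} with $M=k+\alpha=n\alpha$, and set the proposer's coordinate of $\theta$ to zero. The offer must therefore give $U$ to $k$ responders and nothing to the rest. Responders who receive nothing reject, so the recipients must be the favorites. \qed

\subsection{Proof of Theorem~\ref{thm:floor}}

Both lower bounds use random offers drawn independently of $\tau$. The expected value of such an offer is at most $\Pi(\tau)$, where we count infeasible and rejected offers as zero.

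\medskip\noindent\underline{Part (a).} We use the following result of Jogdeo and Samuels (1968): if a sum of independent Bernoulli variables has an integer mean, then it is at least as large as its mean with probability at least $1/2$.

Let $Y_1,\dots,Y_{2k}$ be independent and uniform on $[0,1]$, and offer $x_j=Y_j/k$. Fix a realization of $\tau$. Since $\sum_jk\tau_j\le k$, we can choose $t_j\in[\min\{k\tau_j,1\},1]$ with $\sum_jt_j=k$. Let $I_j$ be the indicator of $\{Y_j\ge t_j\}$, and let $W\equiv\sum_jI_j$. Almost surely, $I_j=1$ implies that $j$ accepts. The variable $W$ has mean $k$ and variance at most $k/2$. By the cited result and Chebyshev's inequality,
\[
\Pr\big(k\le W\le k+2\sqrt k\big)\ge\tfrac12-\tfrac18 .
\]

Given $I=(I_j)_j$, the variables $Y_j$ are independent, and $Y_j$ is uniform on $[t_j,1]$ or $[0,t_j]$ according to whether $I_j$ is one or zero. Each of these intervals has length at least $1/2$ with probability at least $1/2$, independently across $j$. By Chebyshev's inequality, at least $k/2$ of them are this long, except with probability at most $2/k$. For $k\ge16$, there is therefore an event determined by $I$, of probability at least $1/4$, on which $k\le W\le k+2\sqrt k$ and at least $k/2$ intervals have length at least $1/2$.

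On this event, $\sum_jY_j$ has conditional mean
\[
\sum_j\frac{t_j+I_j}{2}=\frac{k+W}{2}\le k+\sqrt k
\]
and conditional variance $\sigma^2\ge k/96$. The centered summands are bounded by one in absolute value. By the Berry--Esseen theorem for independent summands, there is an absolute constant $C$ such that
\[
\Pr\Big(\sum\nolimits_jY_j\le k-\sqrt k\ \Big|\ I\Big)\ge\Phi\big(-2\sqrt{96}\big)-C\sqrt{96/k},
\]
where $\Phi$ is the standard normal distribution function. Hence, for all large $k$, the offer passes and leaves the proposer at least $1/\sqrt k$ with probability at least $c\equiv\Phi(-2\sqrt{96})/8$. The bound holds for every realization of $\tau$, so $\Pi(\tau)\ge c/\sqrt k$. We have not tried to optimize the constant.

\medskip\noindent\underline{Part (b), necessity.} Let $\mathcal M$ be the set of probability measures on $[0,\infty)$ with mean at most $1/2$. It is compact in the weak topology, and it contains the empirical measure $\nu_\tau$ of $k\tau_1,\dots,k\tau_{2k}$.

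\begin{lemma}\label{lem:lotto}
If $\nu\in\mathcal M$ is not uniform on $[0,1]$, there is a finitely supported distribution $G$ on $[0,\infty)$ with mean below $1/2$ such that $\int\nu([0,y))\,dG(y)>1/2$.
\end{lemma}

\begin{proof}
Let $f(y)\equiv\nu([0,y))$, and let $\hat f(y)$ be the supremum of $\int f\,dG$ over finitely supported $G$ with mean $y$. The function $\hat f$ is concave and bounded, is continuous on $(0,\infty)$, and lies above $f$. If no $G$ has the stated properties, then $\hat f(1/2)\le1/2$. Take a supporting line to $\hat f$ at $1/2$ and shift it upward to pass through $(1/2,1/2)$. We obtain a number $b$ such that
\[
f(y)\le b+(1-2b)y\qquad\text{for all }y\ge0 .
\]
Setting $y=0$ gives $b\ge0$, and letting $y\to\infty$ gives $b<1/2$. Therefore
\[
\frac12\ge\int_0^\infty(1-f)\,dy\ge\int_0^\infty\max\{0,\,1-b-(1-2b)y\}\,dy=\frac12+\frac{b^2}{2(1-2b)} .
\]
This forces $b=0$ and $f(y)=\min\{y,1\}$ almost everywhere, so $\nu$ is uniform.
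\end{proof}

For $\delta>0$ and a finitely supported $G$ with mean at most $1/2-\delta$, define
\[
O(G,\delta)\equiv\Big\{\nu\in\mathcal M:\ \int\nu([0,y))\,dG(y)>\tfrac12+\delta\Big\}.
\]
This set is open by the Portmanteau Theorem. By Lemma~\ref{lem:lotto} and compactness, finitely many such sets cover the complement of any open neighborhood of the uniform measure.

Fix one of them, and offer $x_j=Y_j/k$, where the $Y_j$ are independent draws from $G$. The total cost has mean at most $1-2\delta$, so it is at most $1-\delta$ with probability tending to one. Given any realization of $\tau$ with $\nu_\tau\in O(G,\delta)$, acceptances are independent, and their number has mean at least $k+2k\delta$ and variance at most $k/2$. The offer then receives $k$ votes with probability at least $1-1/(8k\delta^2)$. Consequently,
\[
\Pi(\tau)\ge\delta\,\big[\Pr(\nu_\tau\in O(G,\delta))-o(1)\big].
\]
If $\Pi(\tau)\to0$, the probability of each set in the finite cover tends to zero. Thus $\nu_\tau$ converges weakly to the uniform measure in probability. Because the limiting distribution function is continuous, $D(\tau)\to0$ in probability.

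\medskip\noindent\underline{Part (b), sufficiency.} Suppose that the thresholds are exchangeable, and fix $\delta>0$. An offer with $B>1-\delta$ has value less than $\delta$, so consider one with $B\le1-\delta$. Given $\nu_\tau$, the thresholds are a uniformly random permutation of a fixed list. Responder $j$ accepts with probability $F(kx_j)\le kx_j+D(\tau)$, and by Lemma~\ref{lem:ladder} the variance of $|A|$ is at most $k/2$. If $D(\tau)\le\delta/4$, the mean of $|A|$ is at most $k-k\delta/2$, and Chebyshev's inequality bounds the probability of passage by $2/(k\delta^2)$. Hence
\[
\Pi(\tau)\le\delta+\Pr\big(D(\tau)>\delta/4\big)+\frac{2}{k\delta^2}.
\]
Letting $k\to\infty$ and then $\delta\to0$ completes the proof. \qed

\end{document}
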